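\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\title[Sharp Khinchin inequalities for holomorphic polynomials]{Sharp Khinchin inequalities for holomorphic Gaussian polynomials and a related tail bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the comparison of the $L^p$ and $L^q$ norms of holomorphic polynomials of degree at most $d$ in complex Gaussian variables, for \emph{all} $0<p<q$ such that $pd$ exceeds an absolute constant. The polynomials need not be homogeneous, the dimension is arbitrary, and the only extremals are $d$-th powers of linear forms. The same constant serves for Banach space valued polynomials.

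The proof combines a reduction to complex lines with a quantitative entropy inequality for subharmonic functions. The reduction also shows that the Gaussian form of Talagrand's convolution inequality needs only a lower bound on the \emph{complex} Hessian, and it gives the sharp asymptotic constant under that hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Given $p>0$ and a function $F$ on $\C^n$, we write
\[
\|F\|_p=\Big(\int_{\C^n}|F|^p\,d\gamma_n\Big)^{1/p},\qquad d\gamma_n(z)=\pi^{-n}e^{-|z|^2}\,dz .
\]
On holomorphic polynomials of bounded degree all these quantities are comparable, uniformly in $n$. The standard estimate follows from the strong hypercontractivity theorem of Janson \cite{Janson83}; see also Carlen \cite{Carlen}.

\begin{theorem*}[\cite{Janson83}]
If $0<p<q<\infty$ and $P$ is a holomorphic polynomial of degree at most $d$ on $\C^n$, then
\begin{equation}\label{eq:janson}
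\|P\|_q\le (q/p)^{d/2}\|P\|_p .
\end{equation}
\end{theorem*}

The same bound holds on the polytorus, by work of Weissler \cite{Weissler} and Bayart \cite{Bayart}, and there the base $\sqrt{q/p}$ is optimal \cite{DM}. Finding the \emph{exact} constant for a given degree is a more delicate problem. Janson \cite{Janson97} raised it for real Wiener chaos, where Larsson-Cohn \cite{LC} showed that the one-variable candidate is not always extremal. In the holomorphic setting the natural candidate is $z_1^d$. For \emph{homogeneous} polynomials it is known to be extremal when one of the exponents equals $2$, by a theorem of Lieb and Solovej \cite{LS}, and for all exponents when $n=2$ \cite{Frank,KNOT}. These results use the symmetry of projective space, which is lost in the presence of lower order terms. We refer to \cite{Chaos,HKB} for recent work on chaoses and on homogeneous polynomials.

Our first result solves the problem for arbitrary pairs of exponents, without homogeneity, once $pd$ is large.

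\begin{theorem}\label{thm:poly}
There is an absolute, computable constant $C_0$ with the following property. If $0<p<q<\infty$ and $pd\ge C_0$, then every holomorphic polynomial $P$ of degree at most $d$ on $\C^n$ satisfies
\begin{equation}\label{eq:poly}
\|P\|_q\le \frac{\Gamma(1+qd/2)^{1/q}}{\Gamma(1+pd/2)^{1/p}}\,\|P\|_p .
\end{equation}
Equality holds if and only if $P$ is the $d$-th power of a linear form.
\end{theorem}

For example, for all $d\ge C_0$ the best constant between $L^1$ and $L^2$ is
\[
\frac{\sqrt{d!}}{\Gamma(1+d/2)}\sim \Big(\frac{2}{\pi d}\Big)^{1/4}2^{d/2},
\]
so that \eqref{eq:janson} is off by a power of $d$. The range $pd<C_0$ is \emph{not} settled here, and we have not computed $C_0$; see Remark \ref{rem:open}.

Inequality \eqref{eq:poly} is the case $u=\frac1d\log|P|$ of a statement about the \emph{Lelong class} $\mathcal L(\C^n)$. This class consists of the plurisubharmonic functions $u\not\equiv-\infty$ with $u(z)\le\log(1+|z|)+O(1)$.

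\begin{theorem}\label{thm:lelong}
For every $u\in\mathcal L(\C^n)$, the function $r\mapsto \|e^u\|_r/\Gamma(1+r/2)^{1/r}$ is nonincreasing on $[C_0,\infty)$.
\end{theorem}

In particular, \eqref{eq:poly} holds for polynomials with values in any complex Banach space. We shall deduce Theorem \ref{thm:lelong} from an entropy inequality in the plane. Write $\gamma=\gamma_1$, and let
\[
\mathcal E(\alpha)=\alpha\,\frac{\Gamma'(\alpha+1)}{\Gamma(\alpha+1)}-\log\Gamma(\alpha+1),
\]
which is the value of $\int f\log f\,d\gamma$ for $f=|z|^{2\alpha}/\Gamma(\alpha+1)$.

\begin{theorem}\label{thm:entropy}
There are absolute constants $\alpha_0,c>0$ such that the following holds for $\alpha\ge\alpha_0$. Let $f=e^\varphi$, where $\varphi$ is subharmonic on $\C$, $\varphi\le\alpha\log(1+|z|^2)+O(1)$ and $\int f\,d\gamma=1$. Then $\sigma:=\alpha+1-\int|z|^2f\,d\gamma$ is nonnegative, and
\begin{equation}\label{eq:entropy}
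\int f\log f\,d\gamma\le\mathcal E(\alpha)-c\,\frac{\sigma^2}{1+\sigma}.
\end{equation}
\end{theorem}

The main difficulty is that the extremal is \emph{degenerate}. Replacing $z^d$ by $(z-a)^d$ multiplies the $L^p$ norm by $1+\frac d2|a|^2+O(|a|^4)$, whatever the value of $p$. Hence no estimate may lose anything at order $|a|^2$. We split the entropy into an angular and a radial part. For the former we sharpen Weissler's logarithmic Sobolev inequality on the circle by a quartic term, using a contractive inequality of Kulikov \cite{Kulikov}. For the latter we use an exact orthogonality relation for the Gamma distribution, and we show that the remaining radial loss is smaller than the angular gain.

The passage from $\C^n$ to $\C$ has a second consequence. The Gaussian form of Talagrand's convolution conjecture was proved by Eldan and Lee \cite{EL}, up to an iterated logarithm that Lehec \cite{Lehec} removed; see \cite{Shap} for a recent proof for the Ornstein--Uhlenbeck semigroup. The theorem of \cite{EL,Lehec} improves Markov's inequality by a factor $\sqrt{\log t}$ when the real Hessian of $\log f$ is bounded below. That hypothesis fails for $f=|F|^p$ as soon as the entire function $F$ has a zero. We show that it can be weakened.

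\begin{theorem}\label{thm:tail}
Let $\beta\ge0$, and let $f\ge0$ be such that $\log f+\beta|z|^2$ is plurisubharmonic on $\C^n$ and $\int f\,d\gamma_n=1$. Then, for all $t\ge2$,
\begin{equation}\label{eq:tail}
\gamma_n(f>t)\le\frac1t\sqrt{\frac{1+\beta}{2\pi\log t}}\,\Big(1+\frac{C_\beta}{(\log t)^{1/5}}\Big),
\end{equation}
where $C_\beta$ depends only on $\beta$. The factor $\sqrt{(1+\beta)/2\pi}$ cannot be lowered.
\end{theorem}

Functions of $\Re z$ give back the order of decay in \cite{Lehec}, while $\beta=0$ covers all Fock spaces.

Section \ref{sec:prelim} collects the two basic tools. We prove Theorem \ref{thm:entropy} in Section \ref{sec:main}, and Theorem \ref{thm:lelong} in Section \ref{sec:lelong}. Section \ref{sec:sharp} treats the equality cases and the sharpness of the results, and Section \ref{sec:tail} contains the proof of \eqref{eq:tail}.

\section{Preliminaries}\label{sec:prelim}

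\subsection{Notation}
The letters $c,C$ denote positive absolute constants that may change from line to line. For a probability measure $\nu$ and $g\ge0$ we set
\[
\Ent_\nu(g)=\int g\log g\,d\nu-\Big(\int g\,d\nu\Big)\log\int g\,d\nu .
\]
We use Gibbs' inequality: $\int gk\,d\nu\le\Ent_\nu(g)$ whenever $\int e^k\,d\nu\le 1$. In the plane we write $z=\sqrt x\,e^{i\theta}$ and denote the mean over $\theta$ by $\av{\cdot}$, so that $\int g\,d\gamma=\int_0^\infty\av g e^{-x}\,dx$. We write $\Ent_\T$ for entropy with respect to $d\theta/2\pi$. Recall that the convolutions of a plurisubharmonic function with shrinking radial mollifiers are smooth, plurisubharmonic, and decrease to it.

\subsection{An entropy inequality on the circle}
Kulikov \cite{Kulikov} proved, by the level set method of Nicola and Tilli \cite{NT}, that for $\tau>1$ and $G$ in the Hardy space of the unit disc,
\begin{equation}\label{eq:kulikov}
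(\tau-1)\int_0^1N_\tau(s)(1-s)^{\tau-2}\,ds\le \|G\|_{H^2}^{2\tau},\qquad N_\tau(s)=\av{|G(\sqrt s\,e^{i\theta})|^{2\tau}} .
\end{equation}

\begin{lemma}\label{lem:circle}
Let $G=\sum c_kw^k$ be holomorphic in the unit disc, smooth and zero-free on its closure, with $\sum|c_k|^2=1$. Then
\[
\sum_k k|c_k|^2-\Ent_\T(|G|^2)\ge\frac14\max\Big\{\sum_{k\ge2}k|c_k|^2,\ |c_1|^4\Big\}.
\]
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:kulikov} equals
\[
N_\tau(1)-(\tau-1)\int_0^1\big(N_\tau(1)-N_\tau(s)\big)(1-s)^{\tau-2}\,ds .
\]
Put $N=N_1$. Subtracting $N(1)$, dividing by $\tau-1$ and letting $\tau\downarrow1$, we get
\begin{equation}\label{eq:harmonic}
\Ent_\T(|G|^2)\le\int_0^1\frac{N(1)-N(s)}{1-s}\,ds=\sum_{k\ge1}\Big(1+\frac12+\dots+\frac1k\Big)|c_k|^2 .
\end{equation}
This step needs neither the normalization nor the absence of zeros. The harmonic sum is at most $3k/4$ for $k\ge2$, which gives the first bound.

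For the second, let $J(s)$ be the entropy of $|G|^2$ on the circle $|w|^2=s$, and let $Y(s)$ be the mean of $|G'|^2$ there. Circle means satisfy $(s\av U')'=\av{\partial\bar\partial U}$. Hence $(sN')'=Y$ and
\[
(sJ')'=Y+\av{|G'|^2\log\frac{|G|^2}{N}}-\frac{s(N')^2}{N}.
\]
By Gibbs' inequality, and by \eqref{eq:harmonic} applied to $G'(\sqrt s\,\cdot)$, the middle term is at most $sY'$. Thus $v=sN'-J$ satisfies
\[
(sv')'\ge s(N')^2/N\ge s|c_1|^4,\qquad v(0)=0 .
\]
Two integrations give $v(1)\ge|c_1|^4/4$.
\end{proof}

\subsection{Reduction to complex lines}
The next lemma is in the spirit of the localization lemma of Lov\'asz and Simonovits \cite{LoSi}. The idea of spending covariance only in directions that preserve a constraint comes from Eldan's stochastic localization \cite{Eldan}, which Klartag \cite{Klartag} used in complex space. A minimization argument replaces the stochastic process here.

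\begin{lemma}\label{lem:needle}
Let $g,h\ge0$ be continuous on $\C^n$ and bounded by a multiple of $e^{\vartheta|z|^2}$, with $\vartheta<1$. There are $a_j,v_j\in\C^n$, with $|v_j|\le1$, such that
\begin{align*}
\lim_{j\to\infty}\int g(a_j+\zeta v_j)\,d\gamma(\zeta)&=\int g\,d\gamma_n,\\
\limsup_{j\to\infty}\int h(a_j+\zeta v_j)\,d\gamma(\zeta)&\le\int h\,d\gamma_n .
\end{align*}
\end{lemma}

\begin{proof}
For $a\in\C^n$ and a Hermitian matrix $0\le A\le I$, let $U_g(a,A)=\int g(a+A^{1/2}z)\,d\gamma_n(z)$, and define $U_h$ likewise. These functions are continuous. Therefore
\[
\Phi(a,A)=U_h(a,A)+j\big(U_g(a,A)-U_g(0,I)\big)^2+\frac1j\big(|a|^2+2\tr A\big)
\]
attains its minimum, at some $(a,A)$.

Suppose that $A$ has rank at least two. The function $U_g(\cdot,A)$ is smooth along the range of $A$, and $v\mapsto\partial_\zeta U_g(a+\zeta v,A)|_{\zeta=0}$ is complex linear on that range. It therefore vanishes at some unit vector $v$ in the range. For small $s\ge0$ we have $A-svv^*\ge0$, and along the family $(a+\zeta v,A-svv^*)$ both $U_g$ and $U_h$ are smooth solutions of $(\partial_s+\partial_\zeta\partial_{\bar\zeta})U=0$. At $\zeta=0$, $s=0$ we obtain
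\[
(\partial_s+\partial_\zeta\partial_{\bar\zeta})\Phi=2j|\partial_\zeta U_g|^2+\frac{1-2}{j}=-\frac1j .
\]
This is impossible, since $\partial_s\Phi\ge0$ and $\partial_\zeta\partial_{\bar\zeta}\Phi\ge0$ at a minimum.

Hence $A=v_jv_j^*$ with $|v_j|\le1$. Taking $a_j=a$, both assertions follow from $\Phi(a,A)\le\Phi(0,I)=U_h(0,I)+2n/j$.
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:main}

By mollification and dominated convergence we may assume that $\varphi$ is smooth. Let $M(x)=\av f$, and consider the probability densities
\[
\varrho(x)=M(x)e^{-x},\qquad \nu(x)=\frac{x^\alpha e^{-x}}{\Gamma(\alpha+1)}
\]
on $(0,\infty)$. For fixed $x$, let $\E$ denote the mean over $\theta$ with weight $f/M$. We shall work with the following functions of $x$:
\[
m=\frac\varrho\nu,\qquad \delta=-\frac{xm'}m,\qquad \eps=\Ent_\T\Big(\frac fM\Big),\qquad \omega=\E\,e^{-i\theta},\qquad\Theta=\delta-|\omega|^2 .
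\]

\subsection{Estimates on circles}
The quantity $\Theta$ will control both the angular gain and the radial loss.

\begin{lemma}\label{lem:angular}
The function $\delta$ is nonnegative and nonincreasing, and $\delta(0+)=\alpha$. Moreover,
\begin{gather}
0\le\Theta\le C(\delta-\eps),\qquad \min\{\delta,\delta^2\}\le C\Theta,\label{eq:A}\\
(xm\delta)'\le Cm\Theta,\qquad (xm|\omega|^2)'\le Cm\Theta .\label{eq:B}
\end{gather}
\end{lemma}

\begin{proof}
Put $y=\alpha-x\partial_x\varphi$, so that $\delta=\E y$ and $\delta(0+)=\alpha$. Fix $x$, and let $\Lambda$ be the Fourier multiplier $e^{ik\theta}\mapsto|k|e^{ik\theta}$. Outside the circle $|z|^2=x$, the function $\varphi-\alpha\log|z|^2$ is subharmonic and bounded above. It therefore lies below the bounded harmonic extension of its boundary values. Comparing normal derivatives gives
\[
\mu:=y-\tfrac12\Lambda\varphi\ge0 .
\]
Let $G=\sum c_kw^k$ be the outer function in the unit disc with $|G(e^{i\theta})|^2=f/M$. Then $-i\partial_\theta G=\frac12(\Lambda\varphi-i\varphi_\theta)G$. Set
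\[
a_k=|c_k|,\qquad\eta=\sum_{k\ge2}ka_k^2,\qquad\lambda=\E\mu,\qquad W=\lambda+\eta+a_1^4 .
\]
We obtain $\delta=a_1^2+\eta+\lambda\ge 0$, $\omega=\sum_{k\ge1}c_k\bar c_{k-1}$, and
\begin{equation}\label{eq:R}
\E\big[(y-\tfrac i2\varphi_\theta)e^{-i\theta}\big]=\omega+R,\qquad R:=\sum_{k\ge2}(k-1)c_k\bar c_{k-1}+\E[\mu e^{-i\theta}].
\end{equation}

\medskip\noindent\textbf{Comparison with $W$.}
Lemma \ref{lem:circle} gives $\delta-\eps\ge W/8$. Since $\av{\exp(2\Re(\bar\omega e^{-i\theta}))}\le e^{|\omega|^2}$, Gibbs' inequality gives $\eps\ge|\omega|^2$. Thus
\begin{equation}\label{eq:lower}
\Theta\ge\delta-\eps\ge W/8,\qquad |\omega|^2\le\min\{1,\delta\}.
\end{equation}
Next, $\sum_{k\ge3}(k-1)a_ka_{k-1}\le\eta$ and $a_1^2a_2\le W$. Hence
\[
|R|\le\lambda+a_1a_2+\eta,\qquad \big||\omega|-a_0a_1\big|\le a_1a_2+\eta .
\]
In particular $|\omega|\le\min\{1,2a_1+\eta\}$, and so $|\omega||R|\le CW$. From $|\omega|^2\ge2a_1|\omega|-a_1^2$ and $a_0\ge a_0^2\ge1-a_1^2-\eta$ we get
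\[
a_1^2-|\omega|^2\le2a_1^4+2a_1^2a_2+4\eta,
\]
whence $\Theta\le CW$. Finally $\delta\le a_1^2+W$, so either $\delta\le2W$ or $\delta^2\le4a_1^4\le4W$. Together with \eqref{eq:lower}, this proves \eqref{eq:A} and
\begin{equation}\label{eq:errors}
|\omega||R|+\delta|\omega|^2\le C\Theta .
\end{equation}

\medskip\noindent\textbf{The derivatives.}
Subharmonicity reads $(x\partial_x)^2\varphi+\frac14\varphi_{\theta\theta}\ge0$, and $\E\varphi_{\theta\theta}=-\E\varphi_\theta^2$. Therefore
\[
-x\delta'=\Var y+\E(x\partial_x)^2\varphi\ge\E\big|y-\tfrac i2\varphi_\theta\big|^2-\delta^2\ge0 .
\]
By \eqref{eq:R}, it follows that $\delta^2-x\delta'\ge|\omega+R|^2\ge|\omega|^2-2|\omega||R|$. Hence
\[
(xm\delta)'=m(\delta-\delta^2+x\delta')\le m(\Theta+2|\omega||R|).
\]
An integration by parts gives $\E[-i\varphi_\theta e^{-i\theta}]=\omega$, so \eqref{eq:R} also yields
\[
x(m\omega)'=-m\,\E[ye^{-i\theta}]=-m(\tfrac12\omega+R).
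\]
Consequently $(xm|\omega|^2)'=m\big(\delta|\omega|^2-2\Re(\bar\omega R)\big)$. Now \eqref{eq:B} follows from \eqref{eq:errors}.
\end{proof}

\subsection{Estimates for the Gamma density}
Let
\[
\psi(x)=x-\alpha-\alpha\log\frac x\alpha\ge0,\qquad\bar\psi=\int\psi\,d\nu,\qquad\ell(x)=\log\Big(e+\frac\alpha x\Big).
\]
Then $\nu$ is proportional to $e^{-\psi}$, and $\bar\psi=1-\alpha\big(\frac{\Gamma'}{\Gamma}(\alpha+1)-\log\alpha\big)\in(0,1)$. Passing from $\nu$ to the density $\alpha\nu(x)/x$ lowers the mean of $x$ by $1$ and the mean of $\log x$ by $1/\alpha$. This gives the orthogonality relation
\begin{equation}\label{eq:orth}
\int\frac{\psi-\bar\psi}{x}\,d\nu=0 .
\end{equation}
Define
\[
I(x)=\int_0^x(\psi-\bar\psi)\,d\nu,\qquad K(x)=\int_0^x\frac{I(y)}{y^2}\,dy .
\]

\begin{lemma}\label{lem:kernel}
For large $\alpha$ we have $0\le K\le C\ell\nu/\alpha$ on $(0,\infty)$, and $I\ge c\,x\ell\nu$ on $(0,\alpha/2]$.
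\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{eq:orth},
\begin{equation}\label{eq:K}
K(x)=\int_0^x\Big(\frac1y-\frac1x\Big)(\psi-\bar\psi)\,d\nu(y)=\int_x^\infty\Big(\frac1x-\frac1y\Big)(\psi-\bar\psi)\,d\nu(y).
\end{equation}
The convex function $\psi-\bar\psi$ has signs $+,-,+$, so $I$ is first positive and then negative. Since $K$ vanishes at $0$ and at $\infty$, we get $K\ge0$.

For $x<\alpha$ substitute $y=xe^{-r}$ in the first integral in \eqref{eq:K}. For $x>\alpha$ substitute $y=x(1+r)$ in the second. In both cases $|\frac1y-\frac1x|\,|dy|\le r\,dr$, and $g=\psi(y)-\psi(x)$ satisfies
\[
g\ge|x-\alpha|\,r,\qquad g\ge\alpha\big(r-\log(1+r)\big).
\]
Dropping $-\bar\psi$, we find
\[
\frac{K(x)}{\nu(x)}\le\int_0^\infty r\big(\psi(x)+g\big)e^{-g}\,dr\le\frac{\psi(x)}{(x-\alpha)^2}+\int_0^\infty re^{-g/2}\,dr\le\frac{C\ell(x)}\alpha .
\]

If $y\le x\le\alpha/2$, then $\psi(y)\ge\psi(x)\ge c\alpha\ell(x)$ and $\nu(y)\ge\nu(x)(y/x)^\alpha$. For large $\alpha$ this gives $I(x)\ge c\alpha\ell(x)\,x\nu(x)/(\alpha+1)$.
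\end{proof}

\begin{lemma}\label{lem:lsi}
Every positive, locally Lipschitz $g\in L^1(\nu)$ satisfies
\[
\Ent_\nu(g)\le\frac1\alpha\int\ell\,\frac{(xg')^2}{g}\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $t=\log x$ and $a=\alpha^{-1}\log(1+\alpha/x)\le\ell/\alpha$. Use dots for derivatives in $t$, so that $\dot a=-1/(x+\alpha)$ and $\ddot a=x/(x+\alpha)^2$. The coordinate $\xi$ with $d\xi=dt/\sqrt a$ runs over $\R$. In this coordinate $\nu$ has density proportional to $e^{-U}$, where $U=x-(\alpha+1)t-\frac12\log a$. Since $ax\ge x/(x+\alpha)$,
\[
U_{\xi\xi}=ax+\frac{\dot a(x-\alpha-1)}2-\frac{\ddot a}2+\frac{\dot a^2}{4a}\ge\frac{2x+(\alpha+1-x)-1}{2(x+\alpha)}=\frac12 .
\]
The Bakry--\'Emery criterion \cite{BGL} states that $U_{\xi\xi}\ge\kappa>0$ implies $\Ent_\nu(g)\le\frac1{2\kappa}\int g_\xi^2/g\,d\nu$. The claim follows, because $g_\xi^2=a(xg')^2$.
\end{proof}

\subsection{Conclusion of the proof}
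Write $H(\varrho)=-\int\varrho\log\varrho\,dx$. An integration by parts gives $\int x\varrho\,dx=\alpha+1-\int\delta\varrho\,dx$, so that $\sigma=\int\delta\varrho\,dx\ge0$. Moreover $\mathcal E(\alpha)=\alpha+1-H(\nu)$ and $\int f\log f\,d\gamma=\int(\eps+x)\varrho\,dx-H(\varrho)$. Therefore
\begin{equation}\label{eq:split}
\mathcal E(\alpha)-\int f\log f\,d\gamma=\int(\delta-\eps)\varrho\,dx+H(\varrho)-H(\nu).
\end{equation}
We claim that, for large $\alpha$,
\begin{equation}\label{eq:radial}
H(\varrho)-H(\nu)\ge-\frac{C\log\alpha}{\sqrt\alpha}\int\Theta\varrho\,dx .
\end{equation}
Given this, \eqref{eq:A} shows that for $\alpha\ge\alpha_0$ the right-hand side of \eqref{eq:split} is at least $c\int\Theta\varrho\,dx$, and hence at least $c\int\frac{\delta^2}{1+\delta}\varrho\,dx$. Jensen's inequality then yields \eqref{eq:entropy}. We prove \eqref{eq:radial} in three steps.

\medskip\noindent\textsc{Step I.} \emph{Truncation.}
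Let $x_*=\sup\{x:\delta(x)\ge\sqrt\alpha\}\in(0,\infty]$. On $(0,x_*)$ we have $\Theta\ge\sqrt\alpha-1$, so
\begin{equation}\label{eq:mass}
\int_0^{x_*}\varrho\,dx\le\frac2{\sqrt\alpha}\int\Theta\varrho\,dx .
\end{equation}
Since $M$ is nondecreasing, $\varrho(x)\le\int_x^\infty\varrho\le1$. Also $H(\nu)\le1+\log(\alpha+1)$, as the exponential law maximizes $H$ for a given mean. If $x_*=\infty$, then \eqref{eq:radial} follows from $H(\varrho)\ge0$ and \eqref{eq:mass}.

Assume that $x_*<\infty$. Let $(\tilde m,\tilde\delta,\tilde\omega)=(m,\delta,\omega)$ on $[x_*,\infty)$, and
\[
\tilde m=m(x_*)(x_*/x)^{\sqrt\alpha},\qquad\tilde\delta=\sqrt\alpha,\qquad\tilde\omega=\omega(x_*)\qquad\text{on }(0,x_*).
\]
Put $\tilde\Theta=\tilde\delta-|\tilde\omega|^2$ and $\tilde\varrho=\tilde m\nu$. These functions are continuous, $\tilde\delta=-x\tilde m'/\tilde m$, and
\begin{equation}\label{eq:tilde}
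\tilde m\le m,\qquad0\le\tilde\Theta\le2\Theta,\qquad\tilde\delta^2\le C\sqrt\alpha\,\tilde\Theta .
\end{equation}
The bounds \eqref{eq:B} remain true for the truncated functions, because $x\tilde m$ decreases on $(0,x_*)$.

Let $w=\int\tilde\varrho\,dx\le1$. The function $-r\log r$ has derivative at least $-1$ on $(0,1]$, so $H(\varrho)\ge-\int\tilde\varrho\log\tilde\varrho\,dx-(1-w)$. Using $-\log\nu=\psi-\bar\psi+H(\nu)$ and $w\log w\le0$, we arrive at
\begin{equation}\label{eq:three}
H(\varrho)-H(\nu)\ge\int\tilde m(\psi-\bar\psi)\,d\nu-\Ent_\nu(\tilde m)-(1-w)\big(1+H(\nu)\big).
\end{equation}
By \eqref{eq:mass}, the last term is within the error allowed in \eqref{eq:radial}.

\medskip\noindent\textsc{Step II.} \emph{The linear term.}
Choose a smooth $0\le\chi\le1$ with $\chi=1$ on $(0,\alpha/4]$, $\chi=0$ on $[\alpha/2,\infty)$ and $|x\chi'|\le C$. Set
\[
A=(1-\chi)\,x\tilde m\tilde\delta+\chi\,x\tilde m|\tilde\omega|^2=x\tilde m(\tilde\delta-\chi\tilde\Theta).
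\]
By \eqref{eq:B}, $A'\le C\tilde m\tilde\Theta$. We now integrate by parts twice. There are no boundary terms: $\tilde m$ is $O(x^{-\sqrt\alpha})$ at $0$ and bounded at $\infty$, while $I$ and $K$ are $O(x^{\alpha}\log\frac1x)$ at $0$ and decay exponentially at $\infty$. By Lemma \ref{lem:kernel},
\begin{align*}
\int\tilde m(\psi-\bar\psi)\,d\nu&=\int x\tilde m\tilde\delta\,K'\,dx=-\int A'K\,dx+\int\chi\tilde m\tilde\Theta\,\frac Ix\,dx\\
&\ge\int\Big(c\chi-\frac C\alpha\Big)\ell\,\tilde\Theta\tilde\varrho\,dx .
\end{align*}

\medskip\noindent\textsc{Step III.} \emph{The entropy term.}
By Lemma \ref{lem:lsi} and \eqref{eq:tilde},
\[
\Ent_\nu(\tilde m)\le\frac1\alpha\int\ell\,\tilde\delta^2\tilde\varrho\,dx\le\frac C{\sqrt\alpha}\int\ell\,\tilde\Theta\tilde\varrho\,dx .
\]
The first two terms on the right of \eqref{eq:three} thus add up to at least
\[
\int\big(c\chi-C\alpha^{-1/2}\big)\ell\,\tilde\Theta\tilde\varrho\,dx .
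\]
For large $\alpha$ the integrand is nonnegative on $(0,\alpha/4]$, and $\ell\le2$ elsewhere. By \eqref{eq:tilde}, the integral is at least $-C\alpha^{-1/2}\int\Theta\varrho\,dx$. This proves \eqref{eq:radial}, and with it the theorem. \qed

\section{Proof of Theorem \ref{thm:lelong}}\label{sec:lelong}

Take $C_0=2\alpha_0$. Suppose first that $n=1$, and apply Theorem \ref{thm:entropy} to $f_r=e^{ru}/\int e^{ru}\,d\gamma$ with $\alpha=r/2$. Denoting the corresponding value of $\sigma$ by $\sigma_r$, we get
\begin{equation}\label{eq:derivative}
r^2\frac d{dr}\log\frac{\|e^u\|_r}{\Gamma(1+r/2)^{1/r}}=\int f_r\log f_r\,d\gamma-\mathcal E(r/2)\le-c\,\frac{\sigma_r^2}{1+\sigma_r}
\end{equation}
for $r\ge C_0$. This settles the planar case.

For general $n$ we may assume, after mollification, that $u$ is smooth. Given $C_0\le p<q$, apply Lemma \ref{lem:needle} with $g=e^{qu}$ and $h=e^{pu}$. The functions $u_j(\zeta)=u(a_j+\zeta v_j)$ belong to $\mathcal L(\C)$, and so
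\[
\frac{\|e^u\|_q}{\Gamma(1+q/2)^{1/q}}=\lim_{j}\frac{\|e^{u_j}\|_q}{\Gamma(1+q/2)^{1/q}}\le\limsup_{j}\frac{\|e^{u_j}\|_p}{\Gamma(1+p/2)^{1/p}}\le\frac{\|e^u\|_p}{\Gamma(1+p/2)^{1/p}} .
\]
This proves the theorem. The choice $u=\frac1d\log|P|$, with exponents $pd$ and $qd$, gives \eqref{eq:poly}. \qed

\section{Sharpness}\label{sec:sharp}

\subsection{The equality case in Theorem \ref{thm:poly}}
Powers of linear forms give equality in \eqref{eq:poly}, by unitary invariance. For the converse we use the following fact. Let $P$ have degree at most $d$ in one variable, let $b$ be its coefficient of $z^d$, and let $s>0$. Then
\begin{equation}\label{eq:reversed}
x^{-sd/2}\av{|P|^s}\ \text{ decreases to }|b|^s\text{ as }x\to\infty,\text{ strictly unless }P=bz^d .
\end{equation}
Indeed, these are the integral means of the polynomial $w^dP(1/w)$ on the circles $|w|^2=1/x$.

Let $P\ne0$ give equality, and suppose first that $n=1$. By \eqref{eq:derivative}, $\sigma_r=0$ for some $r$. In the notation of Section \ref{sec:main}, $-\sigma_r$ is the covariance of $x$ and $m$ under $\nu$. By \eqref{eq:reversed}, this covariance is negative unless $P=bz^d$.

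For general $n$, let $P_d$ be the homogeneous part of $P$ of degree $d$, and let $S=\max_{|v|\le1}|P_d(v)|$. Apply Lemma \ref{lem:needle} with $g=|P|^q$ and $h=|P|^p$. A subsequence of the polynomials $P(a_j+\zeta v_j)$ converges to a polynomial $Q$ with $\|Q\|_q=\|P\|_q$ and $\|Q\|_p\le\|P\|_p$. Thus $Q$ gives equality, and $Q=b\zeta^d$. Since $b$ is a limit of the numbers $P_d(v_j)$, we get
\[
\|P\|_q\le S\,\|\zeta^d\|_q .
\]
Choose a unit vector $v$ with $|P_d(v)|=S$. For each $z'\perp v$, the coefficient of $\zeta^d$ in $P(\zeta v+z')$ is $P_d(v)$. By \eqref{eq:reversed}, the $L^q(\gamma)$ norm of this polynomial is larger than $S\|\zeta^d\|_q$ unless it equals $P_d(v)\zeta^d$. Integrating in $z'$, we conclude that $P(\zeta v+z')=P_d(v)\zeta^d$ identically. \qed

\subsection{The remainder in Theorem \ref{thm:entropy}}
As $a\to0$,
\[
\log\int|z-a|^{2\alpha}\,d\gamma=\log\Gamma(\alpha+1)+\alpha|a|^2+O(|a|^4),
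\]
and this expansion may be differentiated in $\alpha$ and in $|a|^2$. For $f$ proportional to $|z-a|^{2\alpha}$ it gives $\int f\log f\,d\gamma=\mathcal E(\alpha)+O(|a|^4)$ and $\sigma=\alpha|a|^2+O(|a|^4)$. Hence the power $\sigma^2$ in \eqref{eq:entropy} is optimal.

\subsection{The constant in Theorem \ref{thm:tail}}
Let $b=1+\beta$, $x=|z_1|^2$ and $f=b^{k+1}x^ke^{-\beta x}/k!$. This function is admissible, and it increases for $x<k/\beta$ (for all $x$ if $\beta=0$). Let $t$ be its value at $x=k/b$. As $k\to\infty$,
\[
t\sim \frac{b\,e^{k/b}}{\sqrt{2\pi k}},\qquad\gamma_n(f>t)\sim e^{-k/b} .
\]
Therefore $t\sqrt{\log t}\,\gamma_n(f>t)\to\sqrt{b/2\pi}$.

\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

Put $b=1+\beta$ and $F=fe^{\beta|z|^2}$. The function $w\mapsto F(z+w)e^{-2b\Re(w\cdot\bar z)}$ is subharmonic. Averaging it against the weight $e^{-b|w|^2}$ gives
\begin{equation}\label{eq:point}
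f(z)\le b^ne^{|z|^2}.
\end{equation}
Let $L=\log t$. By Markov's inequality, we may assume that $L$ is large in terms of $\beta$.

\medskip\noindent\textsc{Step I.} \emph{Smooth positive functions in the plane.}
Let $Q=fe^{-x}$ and $\varrho=\av Q$. The function $\log\av F$ is convex and nondecreasing in $\log x$. Hence for each $x$ there is $k\ge0$ such that the mean of $F$ at any other $x'$ is at least $(x'/x)^k$ times its mean at $x$. Integrating against $e^{-bx'}$ and using Stirling's formula, we obtain, for large $x$,
\begin{equation}\label{eq:density}
\varrho(x)\le b\,\sup_{k\ge0}\frac{(bx)^ke^{-bx}}{\Gamma(k+1)}\le\sqrt{\frac b{2\pi x}}\,\big(1+Cx^{-1/4}\big).
\end{equation}
(The values $k<bx-(bx)^{3/4}$ contribute at most $e^{-\sqrt{bx}/2}$ to the supremum, and each of the others at most $(2\pi k)^{-1/2}$.)

Next, $\Delta\log Q\ge-4b$. Multiply this by $\chi^2Q$, where $\chi$ is a cutoff, and integrate by parts. Letting $\chi\to1$ with $\|\nabla\chi\|_\infty\to0$, we get $\int|\nabla Q|^2/Q\le4b\int Q$, as in Carlen's identity \cite{Carlen}. In particular,
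\begin{equation}\label{eq:fisher}
\int_0^\infty x\av{\frac{(\partial_xQ)^2}Q}dx\le b .
\end{equation}

Let $x_0=L-\log b$ and $x_1=L+\log L$, and let $S(\theta)$ be the maximum of $Q$ over $x\in[x_0,x_1]$ on the ray of angle $\theta$. By the Cauchy--Schwarz inequality, \eqref{eq:density} and \eqref{eq:fisher},
\begin{align*}
\av S&\le\varrho(x_0)+\int_{x_0}^{x_1}\av{|\partial_xQ|}dx\le\varrho(x_0)+\Big(b\int_{x_0}^{x_1}\frac\varrho x\,dx\Big)^{1/2}\\
&\le\sqrt{\frac b{2\pi L}}+C_\beta\frac{\sqrt{\log L}}{L^{3/4}} .
\end{align*}
By \eqref{eq:point}, the set $\{f>t\}$ lies in $\{x>x_0\}$. If $x\le x_1$ and $f>t$, then $e^{-x}<S(\theta)/t$, and the set of such $x$ has measure at most $S(\theta)/t$ for $e^{-x}dx$. Therefore
\[
\gamma(f>t)\le\frac{\av S}t+e^{-x_1}=\frac1t\Big(\av S+\frac1L\Big),
\]
which proves \eqref{eq:tail} in this case.

\medskip\noindent\textsc{Step II.} \emph{The general case.}
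Replace $f$ by $f(\rho\,\cdot)$ with $\rho<1$, mollify its logarithm, and normalize. This preserves the hypothesis and approximates $f$ in $L^1(\gamma_n)$. By \eqref{eq:point} and Fatou's lemma, we may therefore assume that $f$ is smooth, positive, and bounded by a multiple of $e^{\vartheta|z|^2}$ with $\vartheta<1$.

Fix $t'<t$ and a continuous function $\chi$ with $\mathbf 1_{[t,\infty)}\le\chi\le\mathbf 1_{(t',\infty)}$. Apply Lemma \ref{lem:needle} with $g=\chi(f)$ and $h=f$. Since $|v_j|\le1$, the functions $f_j(\zeta)=f(a_j+\zeta v_j)$ satisfy the hypothesis on the Hessian with the same $\beta$. Moreover,
\[
\gamma_n(f>t)\le\liminf_j\gamma(f_j>t'),\qquad\limsup_j\int f_j\,d\gamma\le1 .
\]
We apply Step I to $f_j/\int f_j\,d\gamma$, and let $j\to\infty$ and then $t'\to t$. \qed

\begin{remark}\label{rem:open}
We expect Theorem \ref{thm:poly} to hold for all $d$ and all $0<p<q$. The argument above shows that it would suffice to prove $\int f\log f\,d\gamma\le\mathcal E(\alpha)$ in the plane for every $\alpha>0$, with strict inequality for the non-monomial polynomials. Our proof needs $\alpha$ to be large in order to absorb the radial error \eqref{eq:radial}. For small $\alpha$ the radial and angular terms have the same order, and a finer comparison is required.
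\end{remark}

\end{document}
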